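# $R$-equivalence over $C_1$ fields and unirationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $R$-equivalence is finite on all smooth rationally connected varieties, proper or not, over $C_1$ fields, then every rationally connected complex variety is unirational. For threefolds, finiteness on projective varieties suffices.

## 1. Introduction

Given a variety $X$ over a field $K$, one asks whether $X(K)$ is non-empty, whether it is dense among local points, and whether its points can be joined by rational curves. The expected answers are simplest for rationally connected varieties.

Throughout, all fields contain $\mathbb C$, and varieties are quasi-projective and geometrically integral. A variety is *rationally connected* if, on a smooth projective model over $\bar K$, two general points lie on a rational curve. The existence of points is due to Graber, Harris and Starr [GHS].

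**Theorem 1.1.** *A smooth projective rationally connected variety over the function field of a complex curve has a rational point.*

Hassett and Tschinkel [HT] conjectured weak approximation for these varieties. Tian and Zong [TZ] proved it for isotrivial families. The general case is now contained in a theorem of Wu [Wu], which builds on [DGX]; see [Wu] for related work of Liu and of Starr and Tian.

We study the third question. Points $x,y\in X(K)$ are *$R$-equivalent* if there are rational maps $f_1,\dots,f_l:\mathbb P^1_K\dashrightarrow X$, defined at $0$ and $\infty$, with
$$f_1(0)=x,\qquad f_i(\infty)=f_{i+1}(0),\qquad f_l(\infty)=y.$$
We call this a *chain*. If $X$ is projective with polarization $H$, the degree of the chain is $\sum\deg f_i^*H$. The following question goes back to Colliot-Thélène [CT, §10].

**Question 1.2.** Let $X$ be a smooth projective rationally connected variety over a $C_1$ field $K$. Does $X(K)/R$ have at most one element?

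The answer is yes for, among others:

- del Pezzo surfaces of degree $4$ (see the account in [Ti]);
- rationally simply connected varieties over function fields of complex curves and over $\mathbb C((t))$ [Pi];
- isotrivial families over $\mathbb C((t))$ [TZ, Appendix].

The analogue for zero-cycles over $\mathbb C((t))$ holds in general [HW].

It is a known observation that an affirmative answer over $\mathbb C(t)$ would make conic bundles over $\mathbb P^2$ unirational. Our main result extends this link to all rationally connected varieties.

Call $K$ *geometrically $C_1$* if every smooth projective rationally connected $K$-variety has a $K$-point. Call it *rationally closed* if these points are always Zariski dense. Such fields are $C_1$ [HX]. The fields $\mathbb C$, $\mathbb C((t))$ and $\mathbb C(B)$, for $B$ a curve, are rationally closed (see [CT]).

**Theorem 1.3.** *Let $F$ be a rationally closed field. At least one of the following holds.*

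1. *Every rationally connected $F$-variety is unirational over $F$.*
2. *There is a smooth rationally connected $F$-variety $U$ with the following property. For every infinite cardinal $\kappa$, there is a rationally closed field $K\supset F$ such that $U(K)/R$ has at least $\kappa$ elements.*

Here $U$ need not be proper. For projective varieties, the next theorem translates Question 1.2 into an effective statement over curves.

**Theorem 1.4.** *Let $\mathcal X\to S$ be a smooth projective polarized family of positive-dimensional rationally connected varieties over a smooth complex variety. Let $X$ be its generic fiber. The following are equivalent.*

- *(a) There is $d$ such that, for every function field $K$ of a complex curve and every $s\in S(K)$, any two points of $\mathcal X_s(K)$ are joined by a chain of degree at most $d$.*
- *(b) For every geometrically $C_1$ field $K$ and every $s\in S(K)$, the set $\mathcal X_s(K)/R$ has one element.*
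- *(c) For every rationally closed $K\supset\mathbb C(S)$, the set $X(K)/R$ is finite.*
- *(d) For some $d\ge1$, the coarse space $\overline M_{0,2}(\mathcal X/S,d)$ of stable maps has a closed subvariety dominating $\mathcal X\times_S\mathcal X$ with rationally connected generic fiber.*

**Theorem 1.5.** *Suppose that $X(K)/R$ is finite for every smooth projective rationally connected variety $X$ over every rationally closed field $K$. Then every geometrically rational surface over a rationally closed field is unirational, and so is every rationally connected complex threefold.*

For example, an affirmative answer to Question 1.2 would make every smooth quartic threefold unirational, as well as every del Pezzo surface of degree $1$ over $\mathbb C(t)$.

**Remark 1.6.** These results are reductions. They fall short of answering Question 1.2, and they do not decide which alternative of Theorem 1.3 holds. A preprint of Maguire [Mag] announces that rational connectedness implies unirationality. We do not use it, and the later paper [DJR] treats that problem as open.

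The method builds a field by repeatedly adjoining function fields, in the manner of Merkurjev and of [CTM]. Because only rationally connected varieties are adjoined, anything defined over this field moves in a rationally connected family. We can therefore apply the finiteness hypothesis again to the parameter space. The implications from (d) in Theorem 1.4 follow Pirutka's argument [Pi].

## 2. Preliminary results

### 2.1. Rationally connected extensions

Call an extension $E/F$ *rationally connected* if $E=F(Y)$ for a rationally connected $F$-variety $Y$.

**Lemma 2.1.** *If $E/F$ and $E'/E$ are rationally connected, so is $E'/F$. If $E'/F$ is rationally connected, so is every subextension $E/F$.*

*Proof.* All the extensions concerned are regular and finitely generated, so they are function fields of varieties. A variety which dominates a rationally connected variety with rationally connected general fiber is rationally connected [GHS, Corollary 1.3]. This gives the first assertion. The second holds because a variety dominated by a rationally connected one is rationally connected. ∎

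Call $K/F$ *locally rationally connected* if every finite subset of $K$ lies in a rationally connected subextension.

**Lemma 2.2.** *For every field $F$ and every infinite cardinal $\kappa$, there is an extension $K/F$ with the following properties.*

1. *$K$ is rationally closed.*
2. *$K/F$ is locally rationally connected.*
3. *For each rationally connected $F$-variety $U$, there are points $x_\alpha\in U(K)$, indexed by $\alpha\in\kappa$, such that for $\alpha\ne\beta$ the pair $(x_\alpha,x_\beta)$ maps to the generic point of $U\times_FU$. Moreover, $K/F(x_\alpha,x_\beta)$ is locally rationally connected.*

*Proof.* Put $F_0=F$. Given $F_i$, take $\kappa$ copies of each rationally connected extension of $F_i$, up to isomorphism. Their tensor product over $F_i$ is a domain, since the extensions are regular. Let $F_{i+1}$ be its fraction field, and put $K=\bigcup F_i$.

A dense open subset of a rationally connected $K$-variety descends to a rationally connected variety over some $F_i$. It then has an $F_{i+1}$-point. This proves (1).

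Next, suppose $F'\subset F_i$ and $F_i/F'$ is locally rationally connected. A finite subset of $F_{i+1}$ lies in $F_i(Y)$, where $Y$ is a finite product of rationally connected varieties. The variety $Y$ and the given functions descend to a subfield $E\subset F_i$ that is rationally connected over $F'$. The functions then lie in $E(Y)$, which is rationally connected over $F'$ by Lemma 2.1. So $F_{i+1}/F'$ is locally rationally connected, and by induction so is $K/F'$. Taking $F'=F$ and $i=0$ proves (2).

For (3), take the points given by the $\kappa$ copies of $F(U)$ in $F_1$. The field $F_1$ is the union of the function fields, over $F'=F(x_\alpha,x_\beta)$, of finite products of the remaining factors. Hence $F_1/F'$ is locally rationally connected, and the previous paragraph applies with $i=1$. ∎

### 2.2. Sections over curves and degenerations

We use two published results. The first is the converse of Theorem 1.1, due to Graber, Harris, Mazur and Starr.

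**Theorem 2.3** ([GHMS]). *Let $M\to T$ be a projective morphism, where $T$ is a smooth complex variety and $M$ may be reducible. Suppose its pull-back along every morphism from a smooth curve to $T$ has a section. Then some closed subvariety of $M$ dominates $T$ with rationally connected generic fiber.*

**Theorem 2.4** ([HX]; see also [Pi]). *Let $Z\to T$ be a dominant projective morphism of complex varieties, with $T$ smooth and with rationally connected generic fiber. For every scheme point $t\in T$, the fiber $Z_t$ contains a closed rationally connected subvariety defined over the residue field of $t$.*

### 2.3. Stable maps and chains

A chain of non-constant maps to a projective variety glues to a two-pointed stable map of genus $0$. We also need the converse, which is due to Pirutka [Pi].

**Lemma 2.5.** *Let $X$ be projective over $K$, and let $x,y\in X(K)$. Suppose that a stable map $f:(C,p,q)\to (X_{\bar K},x,y)$ of genus $0$ and degree $d$ is isomorphic to each of its Galois conjugates. Then $x$ and $y$ are joined over $K$ by a chain of degree at most $d$.*

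*Proof.* The dual graph of $C$ is a tree. Let $C_1,\dots,C_l$ be the non-contracted components on the path from $p$ to $q$, in order. Let $a_i,b_i\in C_i$ be the points where the path enters and leaves $C_i$. Then
$$f(a_1)=x,\qquad f(b_i)=f(a_{i+1}),\qquad f(b_l)=y.$$

The curve $D_i=f(C_i)$, together with the images of $a_i$ and $b_i$ in its normalization, depends only on the isomorphism class of $f$. These data are therefore Galois invariant and descend to $K$.

The normalization of $D_i$ has genus $0$ and a $K$-point, so it is $\mathbb P^1_K$. Omit those $i$ for which the two points on the normalization coincide. The remaining normalizations form the required chain. ∎

## 3. Finding rationally connected families of chains

In this section we prove Theorem 1.4. Put $T=\mathcal X\times_S\mathcal X$, which is a smooth variety. Write $M_d=\overline M_{0,2}(\mathcal X/S,d)$. The evaluation morphism $M_d\to T$ is projective.

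*Proof of Theorem 1.4.*

**(a) implies (d).** Let $T^\circ\subset T$ be the complement of the diagonal, and let $B\to T^\circ$ be a morphism from a smooth connected curve. It gives two distinct $\mathbb C(B)$-points of one fiber. By (a), they are joined by a chain of non-constant maps of total degree at most $d$.

This chain gives a rational section of the pull-back of $M_1\sqcup\dots\sqcup M_d$ to $B$. The section extends by properness. Apply Theorem 2.3 over $T^\circ$ and take the closure.

**(d) implies (a) and (b).** Let $Z\subset M_d$ be the given subvariety. Let $K$ be geometrically $C_1$, and let $(x,y)\in T(K)$.

By Theorem 2.4 and base change, the fiber of $Z$ over $(x,y)$ contains a projective rationally connected $K$-variety. A resolution of this variety has a $K$-point. Hence $M_d$ has a $K$-point over $(x,y)$. By Lemma 2.5, a chain of degree at most $d$ joins $x$ to $y$.

Since $\mathcal X_s(K)$ is non-empty, this proves (b). Function fields of complex curves are geometrically $C_1$ by Theorem 1.1, so it also proves (a).

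**(b) implies (c).** This is immediate.

**(c) implies (d).** Apply Lemma 2.2 with $F=\mathbb C(S)$ and $\kappa=\aleph_0$. By (c), there are $\alpha\neq\beta$ such that $x_\alpha,x_\beta\in X(K)$ are $R$-equivalent. They are distinct because $\dim X>0$.

We have $F(x_\alpha,x_\beta)=\mathbb C(T)$. By Lemma 2.2(3), a chain joining the two points is defined over a rationally connected extension $E$ of $\mathbb C(T)$. This gives a morphism $\operatorname{Spec}E\to M_d$ over the generic point of $T$, for some $d\geq 1$.

Let $Z$ be the closure of its image. Then $\mathbb C(T)\subset\mathbb C(Z)\subset E$. By Lemma 2.1, the generic fiber of $Z\to T$ is rationally connected. ∎

## 4. Proof of Theorem 1.3 using iterated families

### 4.1. Idea and formal set-up

We cover $X$ by unirational subvarieties with a rationally connected parameter space. A rational curve in that space which moves the subvarieties sweeps out a larger unirational subvariety. Lemma 2.2 ensures that the larger subvarieties again have a rationally connected parameter space.

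Let $X$ be a smooth projective rationally connected $F$-variety of dimension $n$.

**Definition 4.1.** A *covering family* is a dominant rational map
$$\Phi:Y\times\mathbb A^m\dashrightarrow X,$$
where $m\ge0$ and $Y$ is a rationally connected $F$-variety. Its *rank* is the dimension of the image of $\mathbb A^m_{F(Y)}\dashrightarrow X_{F(Y)}$.

The identity of $X$, with $m=0$, is a covering family of rank $0$.

Given a covering family of rank $r$, let $W\subset Y\times X$ be the closure of the image of $(\mathrm{pr}_Y,\Phi)$. Its generic fiber over $Y$ is dominated by an affine space, so it is geometrically integral. By generic flatness and constructibility, there is a smooth dense open subset $U\subset Y$ such that:

- $W|_U\to U$ is flat with geometrically integral fibers of dimension $r$;
- for every geometric point $u$ of $U$, the map $\Phi$ is defined on a dense open subset of $\{u\}\times\mathbb A^m$ and maps it dominantly to $W_u$.

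Let $h:U\to\operatorname{Hilb}(X)$ be the induced morphism. If $r<n$, then $h$ is not constant, since $W$ dominates $X$.

### 4.2. Step 1: Raising the rank

**Proposition 4.2.** *Suppose $r<n$. Let $K/F$ be locally rationally connected, and let $(y,y')\in(U\times U)(K)$ map to the generic point. If $y$ and $y'$ are $R$-equivalent in $U(K)$, then $X$ has a covering family of rank greater than $r$.*

*Proof.* Since $h$ is not constant and the pair is generic, $h(y)\ne h(y')$. Take a chain in $U_K$ from $y$ to $y'$. Let $c:V\to U_K$ be the first member for which $h\circ c$ is not constant, where $V\subset\mathbb P^1_K$ is open and contains $0$ and $\infty$. The earlier members lie in fibers of $h$, so
$$W_{c(0)}=W_y.$$

By the choice of $U$, the rational map
$$\Psi:V\times\mathbb A^m_K\dashrightarrow X_K,\qquad (s,a)\mapsto\Phi(c(s),a)$$
is well defined. Let $W'$ be the closure of its image. It is geometrically irreducible and contains $W_{c(s)}$ for every geometric point $s$ of $V$. These subvarieties have dimension $r$ and are not all equal. Hence $\dim W'>r$.

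The variety $W'$ also contains $W_y$. Since $y$ maps to the generic point of $U$ and $W$ dominates $X$, the projection $W_y\to X$ is dominant. So the composite of $\Psi$ with $X_K\to X$ is dominant.

Regard $\Psi$ as a rational map from $\mathbb A^{m+1}_K$. It involves finitely many elements of $K$, so it is defined over a rationally connected subextension $F(Y')$. Spreading out gives a dominant rational map
$$Y'\times\mathbb A^{m+1}\dashrightarrow X.$$
This is a covering family of rank $\dim W'>r$. ∎

### 4.3. Step 2: A family of maximal rank

*Proof of Theorem 1.3.* Suppose (1) fails. Unirationality is a birational property, so there is a smooth projective rationally connected $F$-variety $X$ that is not unirational over $F$. Choose a covering family of maximal rank $r$, and let $U$ be as in §4.1.

Since $F$ is rationally closed, there is a point $u\in U(F)$. If $r=\dim X$, then $\Phi(u,\cdot)$ dominates $X$, contrary to the choice of $X$. Thus $r<\dim X$.

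Given $\kappa$, take $K$ and the points $x_\alpha\in U(K)$ from Lemma 2.2. By Proposition 4.2 and the maximality of $r$, no two of these points are $R$-equivalent. This proves (2). ∎

There is also a consequence for the equivariant problem of [TZ], where the source of the equivariant map is a curve.

**Corollary 4.3.** *Suppose that $U(K)/R$ is finite for every smooth rationally connected variety $U$ over every rationally closed field $K$. Let a finite cyclic group $G$ act on a smooth projective rationally connected complex variety $X$. Then there is a dominant $G$-equivariant rational map from a linear representation of $G$ to $X$.*

*Proof.* Identify $G$ with $\mu_l$, acting on $\mathbb C(t)$ by scaling $t$. The twist
$$X'=(X\times\operatorname{Spec}\mathbb C(t))/G$$
is rationally connected over $F=\mathbb C(t^l)$. By Theorem 1.3, there is a dominant rational map $\mathbb A^m_F\dashrightarrow X'$.

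Base change to $\mathbb C(t)$ and project to $X$. This gives a dominant equivariant rational map $\mathbb A^m\times\mathbb A^1_t\dashrightarrow X$, with $G$ acting trivially on $\mathbb A^m$. ∎

## 5. Appendix: A proof of Theorem 1.5

A chain in a compactification of $U$ may enter the boundary, where the parametrization of $W_u$ degenerates. This is why §4 uses $R$-equivalence on an open variety. In low dimension we can work with the subvarieties alone, without their parametrizations.

Assume the hypothesis of Theorem 1.5 throughout this section. Any smooth projective rationally connected variety is a base change of the generic fiber of a family over a smooth complex variety. So by Theorem 1.4, it has exactly one $R$-equivalence class over every rationally closed field.

### 5.1. Pencils of rationally connected subvarieties

**Lemma 5.1.** *Let $X$ be a smooth projective rationally connected variety of dimension $n\ge1$ over a rationally closed field $F$. Then $X$ is dominated by a smooth projective $n$-fold $P$ with a morphism $P\to\mathbb P^1_F$ whose generic fiber is rationally connected.*

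*Proof.* We first show, for $0\le r\le n-1$, that there is a rationally connected locally closed subvariety $Z_r\subset\operatorname{Hilb}(X)$ such that:

- its members are rationally connected of dimension $r$;
- its universal family dominates $X$.

It suffices to check the first condition on the generic member and then shrink $Z_r$. Indeed, a resolution of the generic member spreads out, and rational connectedness is open in smooth projective families. We may likewise take $Z_r$ smooth. Let $\bar Z_r$ be a smooth projective compactification.

Start with $Z_0=X$. Suppose $Z_r$ is given with $r<n-1$. It has positive dimension because its members cover a dense subset of $X$.

Take $K/F$ as in Lemma 2.2, and two of the generic points $z,z'\in Z_r(K)$ given there. They are distinct and $R$-equivalent in $\bar Z_r$. The first non-constant member of a chain joining them is a map $c:\mathbb P^1_K\to(\bar Z_r)_K$ with $c(0)=z$.

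Pull back the universal family to $c^{-1}(Z_r)$. The total space is rationally connected by Lemma 2.1. The closure $W'$ of its image in $X_K$ is therefore rationally connected. It has dimension $r+1$ because $c$ is non-constant. It dominates $X$ because it contains the member corresponding to the generic point $z$.

The Hilbert point of $W'$ is defined over a rationally connected extension of $F$. By Lemma 2.1, the closure of its image in $\operatorname{Hilb}(X)$ is rationally connected. A suitable open subset of this closure is $Z_{r+1}$.

Finally, $Z_{n-1}$ has positive dimension, so it has two distinct $F$-points. They are $R$-equivalent in $\bar Z_{n-1}$. As before, this gives a non-constant map $\mathbb P^1_F\to\bar Z_{n-1}$ that meets $Z_{n-1}$. The pull-back of the universal family has dimension $n$ and dominates $X$. Let $P$ be a smooth projective model of it on which the maps to $X$ and to $\mathbb P^1_F$ are morphisms. ∎

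### 5.2. Surfaces and threefolds

*Proof of Theorem 1.5.* Let $X$ be a geometrically rational surface over a rationally closed field $F$, which we may take smooth and projective. By Lemma 5.1, it is dominated by a surface $P\to\mathbb P^1_F$ whose generic fiber is a smooth conic.

The surface $P$ is rationally connected, so it has $F$-points in two different fibers. A chain joining them has a member $\mathbb P^1_F\to P$ that dominates the base. After base change along the resulting cover $\mathbb P^1_F\to\mathbb P^1_F$, the generic conic has a point. Its function field is then purely transcendental over $F$. Hence $P$, and therefore $X$, is unirational over $F$.

Now let $X$ be a rationally connected complex threefold. By Lemma 5.1, it is dominated by a threefold $P\to\mathbb P^1$ whose generic fiber is a rationally connected, hence geometrically rational, surface over $\mathbb C(t)$. By the first part, this surface is unirational over $\mathbb C(t)$. So $P$ is unirational over $\mathbb C$, and so is $X$. ∎
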